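\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[equation]{Hypotheses}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\K{\mathcal K}
\def\G{\mathcal G}
\def\OO{\mathcal O}
\def\p{\mathfrak p}
\def\fa{\mathfrak a}
\def\Lb{\overline\Lambda}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Fr}{\mathrm{Fr}}

\title[The $\mu$-invariant of elliptic curves over function fields]{Logarithmic differentials, Carlitz towers, and the $\mu$-invariant of elliptic curves over function fields}
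\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over a global function field $K$ of characteristic $p$, and let $\p$ be a place of ordinary reduction. We prove the analogue of Greenberg's $\mu=0$ conjecture for the cyclotomic tower of $K$ at $\p$, which for $K=\F_q(t)$ is the Carlitz tower: the Selmer group of some curve isogenous to $E$ has vanishing $\mu$-invariant. There is no restriction on $p$, on the degree of $\p$, or on the reduction of $E$ at the other places. We also determine exactly which Frobenius twists have this property. The proof uses a mod $p$ height pairing whose values are algebraic differentials. Its non-degeneracy is read off from the action of the Galois group on these values.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\mu$-invariant of an Iwasawa module measures the part of a class group or a Selmer group whose $p$-rank grows in proportion to the degree in a tower of fields. In cyclotomic towers such growth is expected only when an isogeny forces it. For class groups of abelian number fields, $\mu=0$ is the theorem of Ferrero and Washington \cite{FW}. For elliptic curves over $\Q$, Mazur \cite{Mazur} found examples with $\mu>0$, and Greenberg \cite[Conj.\ 1.11]{Greenberg} conjectured that at an ordinary prime every isogeny class contains a curve with $\mu=0$. For a fixed curve, the bound $\mu\leq1$ at all sufficiently large primes is proved in \cite{Chak}, and the recent preprint \cite{GZ} proves $\mu=0$ at all sufficiently large primes. At a given prime the conjecture is open in general.

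Over a global function field $K$ of characteristic $p$, two towers play the role of the cyclotomic one. The first is the constant $\Z_p$-extension. There the $\mu$-invariant of an elliptic curve is the dimension of a Tate--Shafarevich group scheme \cite{LLSTT}. It can be positive even if $j(E)\notin K^p$, as elliptic fibrations on supersingular K3 surfaces show. The second is ramified at a single place $\p$. For $K=\F_q(t)$ it is the maximal pro-$p$ subextension $\K$ of the field generated by the $\p^\infty$-torsion of the Carlitz module, and $\Gal(\K/K)\cong\Z_p^\N$. For this tower the analogue of the Ferrero--Washington theorem was proved by Angl\`es, Bandini, Bars and Longhi \cite{ABBL}. Finite generation, control theorems and characteristic ideals for Selmer groups in such towers are studied in \cite{BL}, \cite{Tan} and \cite{BBL}. To our knowledge, the analogue of Greenberg's conjecture has remained open. The purpose of this paper is to prove it.

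As in \cite{BBL}, we study $\K$ through its $\Z_p^d$-subextensions $L$. Let $X(E/L)$ be the Pontryagin dual of $\Sel_{p^\infty}(E/L)$. We write
$$\mu(E/\K)=0$$
if there is such a subextension $L_0$ with the following property: for every such $L\supseteq L_0$, the $\Z_p[[\Gal(L/K)]]$-module $X(E/L)$ is finitely generated and torsion, and its characteristic ideal is prime to $p$. \emph{Ordinary reduction} will mean good ordinary or multiplicative reduction.

\begin{thm}\label{thm:carlitz}
Let $E$ be a non-isotrivial elliptic curve over $K=\F_q(t)$, let $\p$ be a prime of $\F_q[t]$ at which $E$ has ordinary reduction, and let $\K$ be the Carlitz tower at $\p$.
\begin{enumerate}
\item There is a curve $E'$, isogenous to $E$ over $K$, with $\mu(E'/\K)=0$.
\item Suppose that $j(E)\notin K^p$, and that $E$ is semistable or has good reduction at $\infty$. Then $\mu(E/\K)=0$.
\end{enumerate}
\end{thm}

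This is a special case of a result for any $K$ and any tower satisfying Hypotheses \ref{hyp:tower} below. Examples are the maximal abelian pro-$p$ extension unramified outside $\p$, and its maximal subextension in which a second place $\infty$ splits completely. Every non-isotrivial curve belongs to a chain of Frobenius twists $E_i=E_0^{(p^i)}$, $i\geq0$, with $E_0(K^s)[p]=0$. Let $\F_q$ be the constant field of $K$, let $\omega_E$ be the Hodge bundle of the N\'eron model, and let $c_v(E)$ be the Tamagawa numbers. Put
\begin{equation}\label{eq:h}
h(E):=\log_p\Big(q^{\deg\omega_E}\prod_{v}c_v(E)^{-1}\Big),
\end{equation}
where $v$ runs over the places which split completely in $\K$.

\begin{thm}\label{thm:main}
Let $\K/K$ satisfy Hypotheses \ref{hyp:tower}, and let $E_0$ be as above, with ordinary reduction at $\p$. Then $\mu(E_i/\K)=0$ if and only if
\begin{enumerate}
\item $h(E_i)\leq h(E_{i+1})$, and
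\item $i=0$ or $h(E_i)\leq h(E_{i-1})$.
\end{enumerate}
These conditions hold for at least one $i$.
\end{thm}

Thus $\mu$ vanishes for the twist of least height, much as one expects over $\Q$ following Stevens \cite{Stevens}. If no place splits completely in $\K$, the curve $E_0$ always qualifies. The theorem has the following consequence for $\Z_p$-extensions.

\begin{cor}\label{cor:Zp}
Suppose that $E=E_i$ satisfies (1) and (2) of Thm.\ \ref{thm:main}. Then every finite cyclic subextension of $\K/K$ lies in a $\Z_p$-extension $\bigcup_nK_n\subset\K$ in which $\dim_{\F_p}\Sel_p(E/K_n)$ is bounded. In particular the Mordell--Weil ranks and the $p$-ranks of the Tate--Shafarevich groups are bounded in it.
\end{cor}

Here is an outline of the proof. If the $p$-Selmer groups grow linearly throughout $\K$, then over a large layer $F$ almost all Selmer classes are norms from $F(y)$, where $y^p-y=g$, for every $g$ in an ideal of the ring of functions on $K$ regular outside $\p$. Norms lie in the kernel of a height pairing, which has the form
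$$(a,b)\longmapsto\res_\p\big(g\cdot H(a,b)\big).$$
The differential $H(a,b)$ does not depend on $g$, and it is \emph{algebraic} over $K$. By varying $g$ we obtain every linear functional of $H(a,b)$ that kills the differentials of $K$. In particular we obtain functionals built from the action of $\Gal(K^s/K)$. For these the pairing can be computed, and its rank is too large.

Several ingredients are classical. The description of $p$-descent by Artin--Schreier classes and logarithmic differentials is that of Voloch \cite{Voloch} and Ulmer \cite{Ulmer}. Our pairing is modelled on the heights of Schneider \cite{Schneider} and Mazur--Tate \cite{MT}, and the principle that norms lie in the kernel comes from that theory. Papanikolas \cite{Pap} proved a non-degeneracy theorem for such heights on Mordell--Weil groups in characteristic $p$. The passage from $\Z_p^d$-extensions to generic $\Z_p$-extensions goes back to Greenberg \cite{Gr73} and Monsky \cite{Monsky}. The new point is the non-degeneracy modulo $p$ on Selmer groups over the layers of the tower. The method is special to characteristic $p$ and says nothing about Greenberg's conjecture over $\Q$.

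\section{Towers and descent in characteristic $p$}

\subsection{Conventions}

\subsubsection{Function fields}
We fix $K$, a place $\p$, and a separable closure $K^s$. For $K\subset F\subset K^s$ we write $G_F=\Gal(K^s/F)$. Cohomology of group schemes is flat cohomology, and $\dim$ means dimension over $\F_p$.

Let $\Omega$ be the space of differentials of $K^s$, let $C$ be the Cartier operator, and let
$$\Omega_{\log}:=\ker(1-C)=\dlog (K^s)^\times\cong (K^s)^\times/(K^s)^{\times p}.$$
For a place $v$ of a finite separable extension of $K$, we write $\res_v(\omega)\in\F_p$ for the absolute trace of the residue of $\omega$ at $v$. Residues commute with traces, and the residues of a global differential sum to zero. We have $C(y^p\omega)=yC(\omega)$ and $\res_v(C\omega)=\res_v(\omega)$. Hence
\begin{equation}\label{eq:adjoint}
\res_v\big((y^p-y)\omega\big)=-\res_v\big(y\,(1-C)\omega\big).
\end{equation}

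\subsubsection{Towers}
Let $A\subset K$ be the ring of functions regular outside $\p$. We fix a Galois extension $\K/K$ subject to the following conditions.

\begin{hyp}\label{hyp:tower}
The extension $\K/K$ is unramified outside $\p$, and $\Gal(\K/K)\cong\Z_p^\N$. There is a non-zero ideal $I\subset A$ such that $\K$ contains the roots of $y^p-y=g$ for all $g\in I$.
\end{hyp}

In particular $\p$ ramifies in $\K$.

\begin{lem}\label{lem:examples}
The maximal abelian pro-$p$ extension of $K$ unramified outside $\p$ satisfies Hypotheses \ref{hyp:tower}. So does its maximal subextension in which a given place $\infty\neq\p$ splits completely.
\end{lem}
\begin{proof}
Take for $I$ the unit ideal, resp.\ the ideal of $\infty$. Let $U$ be the group of id\`eles which are $1$ at $\p$ and units elsewhere, resp.\ $1$ at $\p$ and units outside $\infty$. The Galois group is the pro-$p$ completion of $\mathbb A_K^\times/K^\times U$, a group which is profinite up to a possible factor $\Z$. This completion is countably based and not finitely generated, so it suffices to exclude $p$-torsion. Suppose that $s^p=fu$ with $f\in K^\times$ and $u\in U$. Then $f$ is a $p$-th power in $K_\p$, so $df=0$ and $f=f_0^p$ with $f_0\in K^\times$. Now $(s/f_0)^p\in U$, whence $s/f_0\in U$.
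\end{proof}

For $K=\F_q(t)$ the second field is the Carlitz tower \cite{Hayes}. Its Galois group is the quotient of $\F_q[t]_\p^\times$ by the roots of unity, and the Frobenius at a finite prime $\neq\p$ is the class of its monic generator. So $\infty$ is the only place which splits completely in it.

\subsubsection{Elliptic curves}
Let $E/K$ be non-isotrivial, with ordinary reduction at $\p$. Let $\Sigma$ be the finite set of places $\neq\p$ at which $E$ does not have good ordinary reduction, and put $S=\Sigma\cup\{\p\}$. The Frobenius $\Fr:E\to E^{(p)}$ and the Verschiebung $V:E^{(p)}\to E$ give an exact sequence
\begin{equation}\label{eq:connet}
0\to\ker\Fr\to E[p]\to\ker V\to0.
\end{equation}
Here $\ker V$ is \'etale and $\ker\Fr$ is its Cartier dual. We fix a generator of $Z:=(\ker V)(K^s)$. Then $Z=\F_p(\eta)$ for a character $\eta:G_K\to\F_p^\times$ unramified outside $\Sigma$. Let $K'$ be the field cut out by $\eta$. Its degree is prime to $p$.

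Let $\varphi:E'\to E''$ be an isogeny and $k$ a field containing $K$. A class in $H^1(k,\ker\varphi)$ is called \emph{Kummer} if its image in $H^1(k,E')$ is zero. We use three standard facts for a local field $k$.
\begin{enumerate}
\item[(L1)] The Kummer classes of $\varphi$ and of its dual are exact annihilators of each other under the cup product \cite[III, \S\S6--7]{Milne}.
\item[(L2)] The group $H^1(k^{ur}/k,E'(k^{ur}))$ is the first cohomology of the residue field with values in the group of components \cite[I.3.8]{Milne}.
\item[(L3)] In the case of good reduction, the Kummer classes are those which extend to the ring of integers. This follows from Lang's theorem.
\end{enumerate}

\subsection{Descent by logarithmic differentials}\label{sect:descent}
The generator of $Z$ identifies $\ker\Fr$ with $\mu_p$ over $K^s$. So $H^1(K^s,\ker\Fr)=\Omega_{\log}$, with Galois action $\sigma*\nu=\eta(\sigma)^{-1}\sigma\nu$. Let $\theta\in\Omega_{\log}$ be the image of the generator under the connecting map of \eqref{eq:connet}. Then $\sigma\theta=\eta(\sigma)^2\theta$.

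We have $\theta=0$ if and only if $E(K^s)[p]\neq0$. In that case these points form an \'etale subgroup, defined over $K$, which splits \eqref{eq:connet}. If $E_-$ is the quotient by this subgroup, then $E\cong E_-^{(p)}$ and the quotient map is the Verschiebung. In particular $j(E)\in K^p$. Since $j(E)$ is not constant, repeating this step leads to the curve $E_0$ of the introduction.

We treat two cases at once:
$$\begin{array}{llll}
\text{(a)}&(\varphi,\varphi')=(p,p),&\G=E[p],&\vartheta=\theta;\\
\text{(b)}&(\varphi,\varphi')=(\Fr,V),&\G=\ker V\times\ker\Fr,&\vartheta=0.
\end{array}$$
By the Hochschild--Serre spectral sequence,
$$H^1(F,\G)=\begin{cases}(\Omega_{\log}/\F_p\vartheta)^{G_F}&\text{if }\vartheta\neq0,\\ H^1(F,Z)\oplus\Omega_{\log}^{G_F}&\text{if }\vartheta=0,\end{cases}$$
the invariants being taken for the action $*$. We write $\psi_a$ for the image in $H^1(F,Z)$ of a class $a$. If $\vartheta\neq0$, this is the connecting map of $0\to Z\to\Omega_{\log}\to\Omega_{\log}/\F_p\vartheta\to0$, up to a universal sign which we absorb into the definition. If $\vartheta=0$, we write $\nu_a$ for the second component of $a$.

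Define Galois modules
$$\tilde N:=K^s\oplus\Omega_{\log},\qquad\sigma*(x,\nu)=\big(\eta(\sigma)\sigma x,\ \eta(\sigma)^{-1}\sigma\nu\big),\qquad N:=\tilde N/\F_p(1,\vartheta).$$
If $(x,\nu)$ lifts $u\in N^{G_F}$, then
\begin{equation}\label{eq:cocycle}
\sigma*(x,\nu)=(x,\nu)+\psi(\sigma)(1,\vartheta)\qquad(\sigma\in G_F)
\end{equation}
for a cocycle $\psi$ with values in $Z$. We say that $u$ \emph{represents} the class $\nu\bmod\vartheta$ if $\vartheta\neq0$, and the class $([\psi],\nu)$ if $\vartheta=0$. By the additive Hilbert 90, every class has a representative. It is unique up to adding an invariant element $(e,0)$ of $\tilde N$. All of this applies to local fields as well.

The symmetric bilinear map
$$\Pi:\tilde N\times\tilde N\to\Omega,\qquad\Pi\big((x,\nu),(x',\nu')\big):=x\nu'+x'\nu-xx'\vartheta$$
is equivariant for the untwisted action on $\Omega$. For $c,c'\in\F_p$ one computes
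\begin{equation}\label{eq:shift}
\Pi\big((x+c,\nu+c\vartheta),(x'+c',\nu'+c'\vartheta)\big)-\Pi\big((x,\nu),(x',\nu')\big)=c\nu'+c'\nu+cc'\vartheta.
\end{equation}
The right-hand side is logarithmic. So $(1-C)\circ\Pi$ descends to an equivariant bilinear map
$$[\ ,\ ]:N\times N\to\Omega.$$
In particular $[u,u']$ is a differential of $F$ if $u,u'\in N^{G_F}$.

\subsection{A local orthogonality result}

\begin{lem}\label{lem:orth}
Let $k$ be a finite separable extension of a completion of $K$. Let $u$ and $u'$ represent Kummer classes $a\in H^1(k,\ker\varphi)$ and $b\in H^1(k,\ker\varphi')$. Then $\res[u,u']=0$.
\end{lem}
\begin{proof}
After an extension of degree prime to $p$ we may assume that $\eta$ is trivial on $G_k$. By (L1) it suffices to show that
\begin{equation}\label{eq:cup}
\res[u,u']=\pm\inv(a\cup b)
\end{equation}
for all $a,b\in H^1(k,\G)$, with a fixed sign, where we identify $\frac1p\Z/\Z$ with $\F_p$. Both sides are symmetric and bilinear. The left side depends only on $a$ and $b$, since adding $(e,0)$ to $u$ changes $\Pi$ by $e(\nu'-x'\vartheta)$, which is a differential of $k$.

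Suppose first that $b$ comes from $\beta\in k^\times/k^{\times p}=H^1(k,\ker\Fr)$. We may take $u'=(0,\nu')$ with $\nu'=\dlog\beta$. Put $f=x^p-x\in k$. Then $C(x\nu')=x\nu'-C(f\nu')$, so $[u,u']=C(f\nu')$ and
$$\res[u,u']=\res(f\dlog\beta).$$
By Schmid's formula \cite[XIV, \S5]{Serre}, this is $\pm\inv(\psi_a\cup\beta)=\pm\inv(a\cup b)$. If $\vartheta=0$, both sides of \eqref{eq:cup} vanish on pairs of classes from $H^1(k,Z)$, and we are done.

Now let $\vartheta=\dlog Q\neq0$ with $Q\in k^\times$, and put $M=\Omega_{\log}/\F_p\vartheta$, formed over $k^s$. Consider the exact sequence
$$H^1(G_k,\F_p)\to H^1(G_k,\Omega_{\log})\to H^1(G_k,M)\to H^2(G_k,\F_p)=0.$$
The second term is $\mathrm{Br}(k)[p]\cong\F_p$, and the first map is the cup product with $Q$. It is non-zero by local class field theory, so $H^1(G_k,M)=0$. We may assume that $\psi_b\neq0$. Let $k'/k$ be the extension of degree $p$ which it defines. By inflation, $H^1(\Gal(k'/k),M^{G_{k'}})=0$. An $\F_p[\Z/p]$-module with vanishing $H^1$ is free, so $a=\Cor a'$ with $a'\in H^1(k',\G)$. Both sides of \eqref{eq:cup} satisfy the projection formula, and over $k'$ the class $b$ comes from $\ker\Fr$. So we are reduced to the first case.
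\end{proof}

\section{Selmer groups in $\Z_p^d$-extensions}

\subsection{Iwasawa modules modulo $p$}
From now on $L$ denotes a $\Z_p^d$-extension of $K$ inside $\K$, with $d\geq1$. We put $\Gamma=\Gal(L/K)$ and $\Lb=\F_p[[\Gamma]]$, and we let $L_n$ be the fixed field of $\Gamma^{p^n}$. A quantity depending on $n$ is called \emph{negligible} if it is $O(p^{n(d-1)})$.

\begin{lem}\label{lem:modules}
Let $X$ be a finitely generated $\Lb$-module of rank $r$.
\begin{enumerate}
\item The difference $\dim X_{\Gamma^{p^n}}-rp^{nd}$ is negligible.
\item For every open subgroup $U\subset\Gamma$ we have $\dim X_U\geq r[\Gamma:U]$.
\item If $\alpha\in X$ is not torsion, then the map $\F_p[\Gamma/\Gamma^{p^n}]\to X_{\Gamma^{p^n}}$ with $1\mapsto\alpha$ has kernel of negligible dimension.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Lb=\F_p[[T_1,\dots,T_d]]$. The ideal $(T_1^{p^n},\dots,T_d^{p^n})$ contains the $dp^n$-th power of the maximal ideal. So for torsion modules (1) follows from the degree of the Hilbert--Samuel polynomial. In general, use maps $\Lb^r\to X\to\Lb^r$ with torsion cokernels. For (2), Nakayama's lemma gives $\dim X_{\Gamma^{p^n}}\leq[U:\Gamma^{p^n}]\dim X_U$ for large $n$, and we let $n\to\infty$. For (3), choose $X\to\Lb$ sending $\alpha$ to some $f\neq0$. Multiplication by $f$ on $\F_p[\Gamma/\Gamma^{p^n}]$ has negligible cokernel by (1), hence negligible kernel.
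\end{proof}

\subsection{Strict and relaxed Selmer groups}
Let $\varphi\in\{p,\Fr,V\}$. For a finite subextension $F$ of $\K$, let $S_\varphi(F)$ be the group of classes $a\in H^1(F,\ker\varphi)$ which are Kummer at all places not above $\p$, and for which $\psi_a$ is \emph{trivial} at all places above $\p$. Let $R_\varphi(L)\subset H^1(L,\ker\varphi)$ be defined in the same way, except that $\psi_a$ is only required to be \emph{unramified} above $\p$. (For $\varphi=\Fr$ there is no condition at $\p$.) The definitions give exact sequences
\begin{equation}\label{eq:selseq}
S_\Fr(F)\to S_p(F)\to S_V(F),\qquad R_\Fr(L)\to R_p(L)\to R_V(L).
\end{equation}

At a place above $\p$ the Kummer classes of $V$ are unramified. Indeed, $V$ is \'etale on the abelian scheme in the good ordinary case, and it is surjective on the points of a Tate curve. Hence
\begin{equation}\label{eq:contain}
\Sel_p(E/L)\subset R_p(L).
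\end{equation}

Let $e(F)\geq1$ be the number of places of $F$ lying above those places of $S$ which do not split completely in $\K$.

\begin{lem}\label{lem:euler}
The groups $S_\varphi(F)$ are finite, and
$$\dim S_V(F)-\dim S_\Fr(F)=\big(h(E^{(p)})-h(E)\big)[F:K]+O(e(F)),$$
with an implied constant depending only on $E$.
\end{lem}
\begin{proof}
Put $F'=FK'$. Let $P$ and $J$ be the $\eta$-eigenspaces of $\Gal(F'/F)$ in $F'^\times$ and in the id\`ele group of $F'$, both taken modulo $p$-th powers. Then $P=H^1(F,\ker\Fr)$, and the factor of $J$ at a place $v$ of $F$ is $J_v=H^1(F_v,\ker\Fr)$. Let $W=\prod W_v\subset J$, where $W_v=J_v$ above $\p$ and $W_v$ is the group of Kummer classes elsewhere. The kernel of $P\to J/W$ is $S_\Fr(F)$. By (L1) and class field theory, its cokernel is dual to $S_V(F)$.

Let $W^0\supset W$ be obtained by replacing $W_v$ with $J_v$ above $\Sigma$. By (L3), $W^0_v$ consists of the classes of units for $v$ not above $S$. Let $\mathrm{Cl}$ and $\mathcal U$ be the $S$-class group and the $S$-unit group of $F'$. The cokernel of $P\to J/W^0$ is $(\mathrm{Cl}/p)^\eta$, and the kernel is an extension of $\mathrm{Cl}[p]^\eta$ by $(\mathcal U/p)^\eta$. The two pieces of the finite group $\mathrm{Cl}$ have the same order. By the unit theorem,
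$$\dim(\mathcal U/p)^\eta=\sum_{v\mid S}\dim Z^{G_{F_v}}-\dim Z^{G_F}.$$
Finally, for $v$ above $\Sigma$, the quotient $J_v/W_v$ is dual to $E(F_v)/VE^{(p)}(F_v)$, which is finite because $V$ is separable. So $S_\Fr(F)$ and $S_V(F)$ are finite, as is $S_p(F)$ by \eqref{eq:selseq}, and
$$\dim S_V(F)-\dim S_\Fr(F)=\sum_{v\mid\Sigma}\log_p\frac{\#\big(E(F_v)/VE^{(p)}(F_v)\big)}{\#Z^{G_{F_v}}}+O(e(F)).$$

Let $dV$ be the derivative of $V$ with respect to N\'eron differentials. Then $V$ is a local homeomorphism on $F_v$-points and multiplies the N\'eron measure by $|dV|_v$. The volume of $E(F_v)$ is $c_v(E)$ times an isogeny invariant. So the fraction above equals
$$|dV|_v^{-1}\,c_v(E)/c_v(E^{(p)}),$$
as in \cite[Lem.\ 3.8]{Schaefer}. The divisor of $dV$ on $K$ is effective, supported in $\Sigma$, and of degree $\deg\omega_{E^{(p)}}-\deg\omega_E$. Since $F/K$ is unramified at $\Sigma$, the N\'eron models there commute with base change, and the Tamagawa numbers remain bounded. Summing over $v$ and comparing with \eqref{eq:h} gives the formula.
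\end{proof}

\begin{lem}\label{lem:control}
For every finite subextension $F$ of $L$, the kernel and the cokernel of the restriction map
$$S_\varphi(F)\to R_\varphi(L)^{\Gal(L/F)}$$
have dimension $O(e(F))$, with an implied constant depending only on $E$ and $d$.
\end{lem}
\begin{proof}
The group $(\ker\varphi)(L)$ has order at most $p$, and $\Gal(L/F)\cong\Z_p^d$. So the map $H^1(F,\ker\varphi)\to H^1(L,\ker\varphi)^{\Gal(L/F)}$ has kernel and cokernel of bounded dimension. Let $a\in H^1(F,\ker\varphi)$ restrict into $R_\varphi(L)$. We bound the local obstructions to $a\in S_\varphi(F)$.

At $v\nmid\p$ the obstruction lies in $H^1(L_v/F_v,E'(L_v))$, where $E'$ is the source of $\varphi$. This group vanishes if $v$ splits completely in $\K$. By (L2), it vanishes at places of good reduction and has bounded order at the others. At $v\mid\p$ the obstruction $\psi_a$ lies in $H^1(L_vF_v^{ur}/F_v,Z)$, which has dimension at most $d+1$.
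\end{proof}

By Lemmas \ref{lem:euler} and \ref{lem:control} for $F=K$ and Nakayama's lemma, the dual $X_\varphi(L)$ of $R_\varphi(L)$ is a finitely generated $\Lb$-module. Let $r_\varphi(L)$ be its rank.

\subsection{Stable extensions and norms}
Call $L$ \emph{ample} if every place of $S$ which splits completely in $L$ also does so in $\K$. Ample extensions exist, and $e(L_n)$ is negligible for them. By Lemmas \ref{lem:modules}(1) and \ref{lem:control}, for ample $L$ we have
\begin{equation}\label{eq:growth}
\dim S_\varphi(L_n)=r_\varphi(L)\,p^{nd}+O(p^{n(d-1)}).
\end{equation}
Lem.\ \ref{lem:euler} then gives
\begin{equation}\label{eq:difference}
r_V(L)-r_\Fr(L)=h(E^{(p)})-h(E).
\end{equation}

Let $L$ be ample, and let $L'\supset L$ be a $\Z_p^{d'}$-extension of $K$ in $\K$. Lemmas \ref{lem:modules}(2) and \ref{lem:control}, applied to $L'$ and $F=L_n$, show that $\dim S_\varphi(L_n)\geq r_\varphi(L')p^{nd}$ up to a negligible error. Hence $r_\varphi(L')\leq r_\varphi(L)$.

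Call $L$ \emph{stable} if it is ample and equality holds for all such $L'$ and all $\varphi\in\{p,\Fr,V\}$. If $\theta=0$, we require this for $E_-$ as well as for $E$. Since ranks are non-negative integers, stable extensions exist, and every $L'$ containing a stable extension is stable.

\begin{lem}\label{lem:norms}
Let $L$ be stable, let $F=L_n$, and let $F_1=F(y)$ with $y^p-y=g\in I$. Assume that $F_1\neq F$. Then the cokernel of $\Cor:S_\varphi(F_1)\to S_\varphi(F)$ has negligible dimension, uniformly in $g$.
\end{lem}
\begin{proof}
As $\Gal(\K/K)\cong\Z_p^\N$, there is a $\Z_p^{d'}$-extension $L'\subset\K$ containing $L(y)$, with $d'\leq d+1$. Put $r=r_\varphi(L)=r_\varphi(L')$ and $B=R_\varphi(L')^{\Gal(L'/F_1)}$. Then $\dim B\geq rp^{nd+1}$ by Lem.\ \ref{lem:modules}(2).

Let $m$ be the number of Jordan blocks of a generator of $\Gal(F_1/F)$ on $B$, and let $m'$ be the number of blocks of size $p$. Then $m$ is the dimension of the invariants, so $m-rp^{nd}$ is negligible by Lem.\ \ref{lem:control} and \eqref{eq:growth}. Also $m'$ is the dimension of the image of the norm. From $\dim B\leq(p-1)m+m'$ we get $m'\geq rp^{nd}$ up to a negligible error.

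Since $e(F_1)\leq p\,e(F)$, the image of $S_\varphi(F_1)$ has negligible codimension in $B$. Therefore $\dim\Cor S_\varphi(F_1)\geq rp^{nd}$ up to a negligible error, and we conclude by \eqref{eq:growth}. None of the implied constants depends on $g$.
\end{proof}

\section{A height pairing with values in algebraic differentials}

In this section $L$ is stable, $F=L_n$ and $\Delta=\Gal(F/K)$. We are in one of the cases (a), (b) of Sect.\ \ref{sect:descent}. We fix an embedding $K^s\subset K_\p^s$, with decomposition group $D\subset G_K$.

\subsection{Integral and framed representatives}
Let $K_S$ be the maximal extension of $K$ unramified outside $S$, and let $\OO\subset K_S$ be the ring of elements integral outside $S$. Call a representative $(x,\nu)$ \emph{integral} if $x\in\OO$ and $\nu$ is a differential of $K_S$ regular outside $S$.

Every class in $S_\varphi(F)$ or $S_{\varphi'}(F)$ has an integral representative. Indeed, at a place outside $S$ the sequence \eqref{eq:connet} extends to the ring of integers, and so does the class, by (L3). Over the maximal unramified extension of the completion, $\theta$ and $\nu$ are therefore logarithmic derivatives of units, and the cocycle $\psi$ is unramified. Moreover $\OO$ is a union of finite \'etale Galois extensions of the ring of $S$-integers of $F$. Each of these has an element of trace $1$, so the semilinear action $x\mapsto\eta(\sigma)\sigma x$ on $\OO$ is cohomologically trivial. Hence $x$ can be chosen in $\OO$.

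A \emph{framing} of $u\in N^{G_F}$ is a family $(\tilde u_\delta)_{\delta\in\Delta}$ in $\tilde N$ such that $\tilde u_\delta$ lifts $\delta u$ and
$$\sigma*\tilde u_\delta=\tilde u_{\sigma\delta}\qquad(\sigma\in D).$$
If $u$ represents a class $a$ with $\psi_a$ trivial above $\p$, then by \eqref{eq:cocycle} each $\delta u$ has a lift fixed by $D\cap G_F$. So framings exist. Two framings differ by a $D$-equivariant map $\Delta\to Z$, and these maps form a space of dimension at most $e(F)$.

We choose framed integral representatives $u_a$ for $a\in S_\varphi(F)$ and $u'_b$ for $b\in S_{\varphi'}(F)$, depending $\F_p$-linearly on $a$ and $b$. Define
\begin{equation}\label{eq:H}
H(a,b):=\sum_{\delta\in\Delta}\Pi(\tilde u_{a,\delta},\tilde u'_{b,\delta})\in\Omega.
\end{equation}
This is bilinear in $a$ and $b$. It is fixed by $D$, so it is also a differential of $K_\p$.

\subsection{A reciprocity law}
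Fix a non-zero ideal $\fa\subset I$ such that every $g\in\fa$ vanishes at $\Sigma$ and makes all the differentials $g\,[u_a,u'_b]$ regular above $\Sigma$. This is possible because there are finitely many pairs $(a,b)$.

\begin{prop}\label{prop:reciprocity}
Let $g\in\fa$ and $F_1=F(y)$ with $y^p-y=g$. Assume that $F_1\neq F$. Then the bilinear form $(a,b)\mapsto\res_\p(gH(a,b))$ has negligible rank, uniformly in $g$.
\end{prop}
\begin{proof}
\emph{Step 1: Lifting the representatives.}
Let $a=\Cor a_1$ with $a_1\in S_\varphi(F_1)$, and let $w$ be an integral representative of $a_1$. Then $\Tr_{F_1/F}w$ differs from $u_a$ by an invariant element $(e,0)$ with $e\in\OO$. Since $\OO$ is cohomologically trivial, $(e,0)$ is the trace of an element of the same kind over $F_1$. So we may assume that $\Tr_{F_1/F}w=u_a$.

Put $\Delta_1=\Gal(F_1/K)$. Summing a framing of $w$ over the fibres of $\Delta_1\to\Delta$ gives a framing of $u_a$. Let $S^0$ be the set of $a$ for which $a_1$, $w$ and its framing can be chosen so that this is the framing fixed above. Then $S^0$ is a subspace of codimension at most $e(F)$ in $\Cor S_\varphi(F_1)$. By Lem.\ \ref{lem:norms} it has negligible codimension in $S_\varphi(F)$. It remains to show that $\res_\p(gH(a,b))=0$ for $a\in S^0$ and all $b$.

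\emph{Step 2: The residue theorem.}
Put $\rho=[w,u'_b]$, a differential of $F_1$. By bilinearity,
$$H(a,b)=\sum_{\delta\in\Delta_1}\Pi(\tilde w_\delta,\tilde u'_{b,\delta}).$$
The orbits of $D$ on $\Delta_1$ correspond to the places $v$ of $F_1$ above $\p$. The sum over the orbit corresponding to $v$ is the trace to $K_\p$ of a differential $\Pi_v$ of $F_{1,v}$ with $(1-C)\Pi_v=\rho$. By \eqref{eq:adjoint} and the residue theorem on $F_1$,
$$\res_\p(gH(a,b))=\sum_{v\mid\p}\res_v(g\Pi_v)=-\sum_{v\mid\p}\res_v(y\rho)=\sum_{v\nmid\p}\res_v(y\rho).$$
Outside $S$ both $y$ and $\rho$ are regular, because the representatives are integral and $C$ preserves regularity.

Now let $v$ be a place of $F$ above $\Sigma$. The series $y_0=-(g+g^p+g^{p^2}+\cdots)$ converges in $F_v$ to a solution of $y_0^p-y_0=g$, and it has the same valuation as $g$. So $v$ splits in $F_1$ into places $v_c$, $c\in\F_p$, with $y=y_0+c$ at $v_c$. Their total contribution is
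$$\sum_{c\in\F_p}c\cdot\res_{v_c}(\rho)+\res_v\big(y_0\,[u_a,u'_b]\big).$$
The first sum vanishes by Lem.\ \ref{lem:orth}, and the last term vanishes by the choice of $\fa$.
\end{proof}

\subsection{Varying the Artin--Schreier extension}

\begin{thm}\label{thm:degenerate}
Let $\ell:\Omega\to\F_p$ be any $\F_p$-linear map which vanishes on the differentials of $K$. Then the bilinear form $\ell\circ H$ on $S_\varphi(F)\times S_{\varphi'}(F)$ has negligible rank, uniformly in $\ell$.
\end{thm}
\begin{proof}
We first claim that a differential $\omega$ of $K_\p$ with $\res_\p(\fa\,\omega)=0$ is a differential of $K$. By strong approximation,
$$K_\p/\fa\cong\mathbb A_K\Big/\Big(K+\prod_{v\neq\p}\fa_v\Big).$$
So $g\mapsto\res_\p(g\omega)$ extends to a continuous character of $\mathbb A_K/K$. Every such character is given by a differential of $K$, and this proves the claim.

Let $\mathcal H\subset\Omega^D$ be the finite $\F_p$-space spanned by the $H(a,b)$. The functionals $\res_\p(g\,\cdot\,)$, $g\in\fa$, form a subspace of its dual. By the claim, $\ell$ vanishes on their common kernel. So there is a $g\in\fa$ with $\ell=\res_\p(g\,\cdot\,)$ on $\mathcal H$.

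The $g$ with this property form a coset of a subspace of finite codimension in $\fa$. The $g$ for which $y^p-y=g$ has a root in $F$ form a subspace of infinite codimension. Indeed, elements whose pole orders at $\p$ are distinct and prime to $p$ define independent Artin--Schreier extensions of $K$. So we can choose $g$ with $F_1\neq F$ and apply Prop.\ \ref{prop:reciprocity}.
\end{proof}

\section{Vanishing of the $\mu$-invariant - The main results}

We keep the notation of the last section, and we drop the stable extension $L$ from $R_\varphi$, $X_\varphi$ and $r_\varphi$.

\subsection{Forms of large rank}
For $\alpha\in X_\varphi$ and $\beta\in X_{\varphi'}$, define a bilinear form on $S_\varphi(F)\times S_{\varphi'}(F)$ by
$$B_{\alpha,\beta}(a,b):=\sum_{\delta\in\Delta}\alpha(\delta a)\,\beta(\delta b).$$

\begin{lem}\label{lem:large}
If neither $\alpha$ nor $\beta$ is torsion, the rank of $B_{\alpha,\beta}$ is $p^{nd}$ up to a negligible error.
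\end{lem}
\begin{proof}
Up to inversion on $\Delta$, the map $R_\varphi^{\Gal(L/F)}\to\F_p^\Delta$ given by $a\mapsto(\alpha(\delta a))_\delta$ is dual to the map of Lem.\ \ref{lem:modules}(3). So its cokernel is negligible. By Lem.\ \ref{lem:control} this remains true on $S_\varphi(F)$. The same holds for $\beta$, and $B_{\alpha,\beta}$ is the pull-back of the standard perfect pairing on $\F_p^\Delta$.
\end{proof}

On $G_{LK'}$ the character $\eta$ is trivial, so a class $\psi_a$ restricts to a homomorphism. For $\varphi\in\{p,V\}$, each $\sigma\in G_{LK'}$ therefore defines an element
$$\beta_\sigma\in X_\varphi,\qquad\beta_\sigma(a):=\psi_a(\sigma).$$
The $\beta_\sigma$ form a closed subgroup $Y_\varphi\subset X_\varphi$. Since $[LK':L]$ is prime to $p$, this subgroup is the annihilator of $\{a:\psi_a=0\}$. In particular it is a $\Lb$-submodule. We have $Y_V=X_V$, and by \eqref{eq:selseq} the rank of $X_p/Y_p$ is at most $r_\Fr$.

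Let $\nu_{a,\delta}$ and $\nu'_{b,\delta}$ be the second components of the framings in \eqref{eq:H}. By \eqref{eq:cocycle} and \eqref{eq:shift}, for $\sigma\in G_{LK'}$ we have
\begin{equation}\label{eq:first}
(\sigma-1)H(a,b)=\sum_{\delta\in\Delta}\Big(\psi_{\delta a}(\sigma)\,\nu'_{b,\delta}+\psi_{\delta b}(\sigma)\,\nu_{a,\delta}+\psi_{\delta a}(\sigma)\psi_{\delta b}(\sigma)\,\vartheta\Big).
\end{equation}
If $\vartheta=0$, then $\nu_{a,\delta}=\nu_{\delta a}$ and $\nu'_{b,\delta}=\nu_{\delta b}$.

\subsection{Frobenius and Verschiebung}

\begin{prop}\label{prop:FV}
At least one of $r_\Fr$ and $r_V$ is zero. Consequently
$$r_V=\max\big(0,h(E^{(p)})-h(E)\big),\qquad r_\Fr=\max\big(0,h(E)-h(E^{(p)})\big).$$
\end{prop}
\begin{proof}
Suppose that both ranks are positive, and work in case (b). Choose $\alpha\in X_\Fr$ and $\beta_\sigma\in X_V$ which are not torsion. As $R_\Fr\subset\Omega$, we can extend $\alpha$ to an $\F_p$-linear map $\lambda:\Omega\to\F_p$. Then $\ell=\lambda\circ(\sigma-1)$ vanishes on the differentials of $K$, and \eqref{eq:first} gives $\ell\circ H=B_{\alpha,\beta_\sigma}$. For large $n$, Thm.\ \ref{thm:degenerate} contradicts Lem.\ \ref{lem:large}. The formulas now follow from \eqref{eq:difference}.
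\end{proof}

\subsection{Multiplication by $p$}
If $\theta=0$, we write $r_V^-$ for the rank attached to the Verschiebung $E\to E_-$.

\begin{prop}\label{prop:p}
Assume that $r_\Fr=0$. If $\theta=0$, assume also that $r_V^-=0$. Then $r_p=0$.
\end{prop}
\begin{proof}
We work in case (a). The submodule $Y_p\subset X_p$ has rank $r_p$. We first construct a submodule $Y'\subset X_p$ of rank $r_p$ such that
\begin{equation}\label{eq:sym}
B_{\alpha,\beta}+B_{\beta,\alpha}\ \text{ has negligible rank for all }\alpha\in Y',\ \beta\in Y_p.
\end{equation}
Write $\beta=\beta_\sigma$.

Suppose that $\theta\neq0$. Take $Y'=Y_p$ and write $\alpha=\beta_\tau$. Applying $\tau-1$ to \eqref{eq:first}, we obtain
$$(\tau-1)(\sigma-1)H(a,b)=\sum_{\delta\in\Delta}\Big(\psi_{\delta a}(\sigma)\psi_{\delta b}(\tau)+\psi_{\delta b}(\sigma)\psi_{\delta a}(\tau)\Big)\,\theta.$$
Choose an $\F_p$-linear $\lambda:\Omega\to\F_p$ with $\lambda(\theta)=1$. Then \eqref{eq:sym} is Thm.\ \ref{thm:degenerate} for $\ell=\lambda\circ(\tau-1)(\sigma-1)$.

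Suppose that $\theta=0$. Let $Y'$ be the annihilator of $\{a\in R_p:\nu_a=0\}$. These classes come from the \'etale factor of $E[p]$, and they lie in the relaxed Selmer group of $E\to E_-$. As $r_V^-=0$, the module $Y'$ has rank $r_p$. Each $\alpha\in Y'$ has the form $a\mapsto\lambda(\nu_a)$ for an $\F_p$-linear $\lambda:\Omega\to\F_p$. By \eqref{eq:first}, assertion \eqref{eq:sym} is Thm.\ \ref{thm:degenerate} for $\ell=\lambda\circ(\sigma-1)$.

Now suppose that $r_p>0$. Choose $\alpha\in Y'$ and $\beta\in Y_p$ which are not torsion, and choose $1\neq\gamma\in\Gamma$. By \eqref{eq:sym}, the forms
$$Q_1=B_{\alpha,\beta}+B_{\beta,\alpha},\qquad Q_2=B_{\alpha\circ\gamma,\beta}+B_{\beta,\alpha\circ\gamma}$$
have negligible rank. Substituting $\delta\gamma$ for $\delta$ shows that $B_{\beta,\alpha\circ\gamma}(\gamma a,b)=B_{\beta,\alpha}(a,b)$. Hence
$$Q_2(\gamma a,b)-Q_1(a,b)=B_{\alpha\circ(\gamma^2-1),\beta}(a,b),$$
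and this form has negligible rank too. But $\gamma^2-1\neq0$ in $\Lb$, so $\alpha\circ(\gamma^2-1)$ is not torsion. This contradicts Lem.\ \ref{lem:large}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Thm.\ \ref{thm:main}]
Let $E=E_i$, and let $L$ be stable. We have $\theta\neq0$ if $i=0$, while $\theta=0$ and $E_-=E_{i-1}$ if $i>0$. By Prop.\ \ref{prop:FV}, applied to $E$ and to $E_-$, condition (1) says that $r_\Fr=0$, and for $i>0$ condition (2) says that $r_V^-=0$.

If both conditions hold, then $X_p$ is torsion by Prop.\ \ref{prop:p}. The group $\Sel_p(E/L)$ maps onto $\Sel_{p^\infty}(E/L)[p]$. By \eqref{eq:contain}, $X(E/L)/p$ is therefore a subquotient of $X_p$, hence a finitely generated torsion $\Lb$-module. By Nakayama's lemma, $X(E/L)$ is finitely generated and its localization at the prime ideal $(p)$ is zero. This holds for every stable $L$, so $\mu(E/\K)=0$.

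Conversely, suppose that $r_\Fr>0$ or $r_V^->0$. Let $\varphi$ be the corresponding isogeny with source $E$, that is, $E\to E^{(p)}$ or $E\to E_-$. The classes of $S_\varphi(L_n)$ which are Kummer above $\p$ have codimension at most $e(L_n)$. For the Verschiebung this is clear. For the Frobenius it follows from (L1), because the unramified classes in $H^1(F_v,Z)$ have dimension at most one. These Selmer classes map to $\Sel_{p^\infty}(E/L)[p]^{\Gal(L/L_n)}$ with kernel of dimension at most $d+1$. By \eqref{eq:growth} and Lem.\ \ref{lem:modules}(1), the module $X(E/L)/p$ is not torsion. As this holds for every stable $L$, we do not have $\mu(E/\K)=0$.

Finally, $\deg\omega_{E_i}\geq p^i\deg(j(E_0))/12$, whereas $c_v(E_i)=O(p^i)$ at each of the finitely many bad places. So $h(E_i)\to\infty$, and any $i$ which minimizes $h(E_i)$ satisfies (1) and (2).
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:carlitz}]
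Part (1) follows from Thm.\ \ref{thm:main} and Lem.\ \ref{lem:examples}. In part (2) we have $E=E_0$, and only $\infty$ splits completely in $\K$. We must check that $h(E)\leq h(E^{(p)})$. We always have $\deg\omega_{E^{(p)}}\geq\deg\omega_E$, since the divisor of $dV$ is effective. This settles the case of good reduction at $\infty$. If $E$ is semistable, then $\deg\omega_{E^{(p)}}=p\deg\omega_E\geq\deg\omega_E+1$ and $c_\infty(E^{(p)})\leq p\,c_\infty(E)$, which suffices.
\end{proof}

\begin{proof}[Proof of Cor.\ \ref{cor:Zp}]
The given cyclic extension is the $m$-th layer of a $\Z_p$-extension in $\K$, for some $m$. Choose a stable $L$ containing this $\Z_p$-extension, and let $\kappa:\Gamma\to\Z_p$ be the corresponding surjection. Choose a basis $\gamma_1,\dots,\gamma_d$ of $\Gamma$ with $\kappa(\gamma_1)=1$ and $\kappa(\gamma_j)=0$ for $j>1$, and put $T_j=\gamma_j-1$. By Prop.\ \ref{prop:p}, some $f\neq0$ in $\Lb$ annihilates $X_p$.

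Define $\kappa'$ by $\kappa'(\gamma_1)=1$ and $\kappa'(\gamma_j)=p^{n_j}$ for $j>1$, where $m\leq n_2<\dots<n_d$. The $\Z_p$-extension $\bigcup K_n$ defined by $\kappa'$ has the same $m$-th layer. The image of $f$ in $\F_p[[T]]$ is $f(T,T^{p^{n_2}},\dots,T^{p^{n_d}})$. If the $n_j$ increase fast enough, one monomial of $f$ acquires strictly smaller degree than all the others, so this image is non-zero. Then $R_p^{\ker\kappa'}$ is finite. Each $\Sel_p(E/K_n)$ maps to this group with kernel of dimension at most $d$.
\end{proof}

\subsection{Further questions}
Our results concern Selmer groups. We have not compared them with the $\mu$-invariants of $p$-adic $L$-functions. Cor.\ \ref{cor:Zp} produces a dense set of $\Z_p$-extensions with $\mu=0$, but it does not decide the question for a prescribed one, and the constant extension shows that exceptions occur.

The pairing $H$ has an evident analogue for a generically ordinary abelian variety, with $\theta$ replaced by a matrix of logarithmic differentials. The last step of the proof of Prop.\ \ref{prop:p} does not carry over as it stands, since the Selmer classes could a priori be isotropic for this matrix. We do not know whether this can happen for every member of an isogeny class.

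\end{document}
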